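\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Steady triple-deck equations]{A short proof of existence and uniqueness for the steady triple-deck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Dong, Wang, Wu and Zhang on the steady Triple-Deck equations in a strip of height $M$ over a small roughness $F$. The proof has three ingredients: (1) a two-term norm for the vorticity, which reduces the nonlinear estimate to one product inequality; (2) an energy identity in place of the Airy Green's function; (3) a positivity formula for the primitive of the Airy function. It works for every $M\ge1$, and it enlarges the admissible size of $F$ from $M^{-\frac{5+3\e}{2}}$ to $(M\log 2M)^{-\frac12}$. The original statement is recovered in full for regularity indices $\alpha\in(\frac23,2]$. For the remaining indices $\alpha\in(2,\frac73]$ we show that it is false for general $F\in H^2$, and we prove it for $F\in H^{1+\frac\alpha2}$.
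\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Triple-Deck equations}

The triple-deck theory of Stewartson \cite{Stewartson} and Messiter \cite{Messiter} describes a boundary layer whose pressure is determined by its own displacement $A$. Smith \cite{Smith} applied it to the flow over a small hump $F$. Flatten the wall, subtract the Couette flow and truncate the viscous sublayer at height $M$. The vorticity perturbation $\omega$ then solves, in $\Omega_M=\R\times[0,M]$,
\begin{equation}\label{TD}
\left\{\begin{aligned}
&y\p_x\omega-\p_y^2\omega=-u\p_x\omega-v\p_y\omega,\\
&u=I_y[\omega],\quad v=-\p_xI_y[u],\\
&\p_y\omega\big|_{y=0}=\p_x|\p_x|A,\quad I_M[\omega]=A+F,
\end{aligned}\right.
\end{equation}
where $I_y[f]=\int_0^yf(x,z)\,dz$. A derivation is given in \cite{DWWZ}.

Well-posedness and ill-posedness of the unsteady model are studied in \cite{DG,GIM,IV}. For the steady problem on the half-plane with $F=0$, Iyer and Maekawa \cite{IM} proved that the Couette flow is locally rigid in a scale-invariant class. They worked with the vorticity and found an elliptic equation of order $\frac43$ for $A$. Building on this, Dong, Wang, Wu and Zhang \cite{DWWZ} constructed solutions of \eqref{TD} for large $M$ and small $F\ne0$. We know of no other proof of their result, and our aim is to give a simpler one.

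\subsection{Main results}

We use the spaces of \cite{DWWZ}. For $\beta\ge0$, the norms for the vorticity are
\begin{align*}
\norm{f}_{X_\beta}={}&\norm{f}_{L^2}+\norm{|\p_x|^{\frac1{18}}y^{\frac16}f}_{L^2}+\norm{|\p_x|^{\frac\beta2}f}_{Y},\\
\norm{f}_{Y}={}&\norm{y\p_xf}_{L^2}+\norm{|\p_x|^{\frac23}f}_{L^2}+\norm{|\p_x|^{\frac13}\p_yf}_{L^2}
+\norm{\p_y^2f}_{L^2}+\norm{|\p_x|^{\frac12}y^{\frac12}\p_yf}_{L^2},
\end{align*}
with $L^2=L^2(\Omega_M)$. Let a hat denote the Fourier transform in $x$, and put
\begin{equation}\label{defb}
b(\xi,y)=\lambda^2|\xi|\,\frac{\Ai(\lambda y)}{\Ai'(0)},\qquad
\lambda=(i\xi)^{\frac13}=e^{\frac{i\pi}{6}\sgn\xi}|\xi|^{\frac13}.
\end{equation}
The space $\cX_{\alpha,M}$ consists of the pairs $(\omega,A)$ with
\[
\norm{(\omega,A)}_{\cX_{\alpha,M}}=\norm{\omega}_{X_0\cap X_\alpha}
+\norm{|\p_x|^{\frac56}A}_{H^{\frac43+\frac\alpha2}(\R)}+\norm{A}_{L^\infty(\R)}<\infty
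\]
that satisfy the upper boundary condition
\begin{equation}\label{top}
\hat\omega(\xi,M)=b(\xi,M)\hat A(\xi).
\end{equation}
As in \cite{DWWZ}, a classical solution is a solution in this space. For every solution considered below, $A=I_M[\omega]-F$ is in $L^2(\R)$, so $\hat A$ is a function.

The linear problem associated with \eqref{TD} is
\begin{equation}\label{lin}
y\p_x\omega-\p_y^2\omega=h,\qquad \p_y\omega\big|_{y=0}=\p_x|\p_x|A,\qquad I_M[\omega]=A+F.
\end{equation}

\begin{thm}\label{thm:lin}
Let $\alpha\in(0,\frac73]$, $M\ge1$ and $F\in H^{\frac56+\frac\alpha2}(\R)$. The system \eqref{lin} with $h=0$ has exactly one solution $(\omega_0,A_0)\in\cX_{\alpha,M}$. With an absolute constant $C$,
\[
\norm{(\omega_0,A_0)}_{\cX_{\alpha,M}}\le C\norm{F}_{H^{\frac56+\frac\alpha2}}.
\]
\end{thm}

Since $\frac56+\frac\alpha2\le2$, this contains \cite[Theorem 1.1]{DWWZ}, which is proved there for large $M$. The main result concerns the nonlinear system.

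\begin{thm}\label{thm:main}
There are absolute constants $\delta,C>0$ with the following property. Let $\alpha\in(\frac23,\frac73]$, $M\ge1$ and
\[
\norm{F}_{H^{1+\frac\alpha2}}\le\delta\,(M\log 2M)^{-\frac12}.
\]
Then \eqref{TD} has a solution $(\omega,A)=(\omega_0+\bar\omega,A_0+\bar A)\in\cX_{\alpha,M}$ such that
\begin{equation}\label{remainder}
\norm{(\bar\omega,\bar A)}_{\cX_{\alpha,M}}\le CM^{\frac52}\norm{F}_{H^{1+\frac\alpha2}}^2.
\end{equation}
Every solution in $\cX_{\alpha,M}$ of norm at most $2\delta(M\log 2M)^{-\frac12}$ coincides with $(\omega,A)$.
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{DWWZ} it is assumed that $\alpha\in(\frac23,\frac73]$, $\e\in(0,\frac16]$, $M\ge M_0$ and $\norm{F}_{H^2}\le\delta_0M^{-\frac{5+3\e}2}$. The assertions are existence, the bound $CM^{\frac{5+3\e}2}\norm{F}_{H^2}^2$ for $(\bar\omega,\bar A)$ with $C$ independent of $\alpha,\e,M$, and uniqueness among solutions with
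\[
\norm{(\omega,A)}_{\cX_{\alpha,M}}+\norm{F}_{H^2}\le2\delta_0M^{-\frac{5+3\e}2}.
\]
We have $(M\log2M)^{\frac12}\le M^{\frac52}$. Hence, for $\alpha\le2$, Theorem \ref{thm:main} gives all three assertions with $M_0=1$ and $\delta_0=\delta$. For $\alpha>2$ it gives them with $H^{1+\frac\alpha2}$ in place of $H^2$. The uniqueness assertion needs no such change: after decreasing $\delta_0$, it follows from the case $\alpha=2$, because $\cX_{\alpha,M}$ embeds uniformly in $\cX_{2,M}$.
\end{rem}

The existence assertion does need a change when $\alpha>2$. As stated in \cite{DWWZ}, it is false in that range.

\begin{thm}\label{thm:counter}
There is $F_*\in H^2(\R)$ such that, for all $\alpha\in(2,\frac73]$, $M\ge1$ and $t\ne0$, the system \eqref{TD} with $F=tF_*$ has no solution in $\cX_{\alpha,M}$.
\end{thm}

\begin{rem}
The step of \cite{DWWZ} that requires $\alpha\le2$ is the bound of $\norm{\p_xF}_{\dot H^{\alpha/2}}$ by $\norm{F}_{H^2}$ in the proof of Proposition 4.1 there. Theorem \ref{thm:counter} is not used in the proofs of Theorems \ref{thm:lin} and \ref{thm:main}.
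\end{rem}

\subsection{Main difficulties and key ideas}

The first difficulty is that the estimates for $i\xi y-\p_y^2$ degenerate as $\xi\to0$. In \cite{DWWZ} this is handled by a Green's function built from both Airy functions. That approach needs the location of the zeros of a Bessel function and pointwise bounds in two frequency regimes. We use instead that, on $(0,M)$, Poincar\'e's inequality acts like a lowest frequency $M^{-3}$. Together with an energy identity, it bounds
\[
(M^{-3}+|\xi|)\norm{yf}_{L^2_y}+\norm{\p_y^2f}_{L^2_y}
\]
by the right-hand side of the equation, with an absolute constant.

The second difficulty is the nonlinear estimate. We carry it out in the norm built from these two terms, and return to $X_0\cap X_\alpha$ only at the end. One interpolation inequality in $y$ recovers all the other norms. It also shows that each nonlinear term is the product of a function in $H^{\alpha/2}_x$ and a function with half a derivative more, so one product inequality covers them all. The factor $M^2$ needed for the $L^2$ norm of $\omega$ is now paid after the contraction argument. This is why the smallness condition improves.

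The third difficulty is to invert the symbol that determines $A$. In \cite{DWWZ} it is inverted for large $M$, and numerical evidence is given for other $M$. A classical integral formula shows that $\re\int_0^z\Ai>0$ for $|\arg z|<\frac\pi3$, and this treats all $M$ at once.

We keep several ideas from earlier work. The Airy profile $b$, the ellipticity of order $\frac43$ and the decomposition \eqref{v} of $v$ come from \cite{IM}. Their versions on the strip, and the splitting \eqref{formula} of the linear solution, come from \cite{DWWZ}. No result of either paper is assumed.

\subsection{Notations and organization of the paper}

Throughout,
\[
M\ge1,\qquad s=\tfrac\alpha2\in(0,\tfrac76],\qquad \tau_0=M^{-3},\qquad \jb\xi=(1+\xi^2)^{\frac12}.
\]
We write $H^s=H^s(\R)$ and $\cH^s=H^s_x(\R;L^2_y(0,M))$. For functions of $y$, $\norm{\cdot}_p$ is the norm of $L^p(0,M)$ and $(\cdot,\cdot)$ is the Hermitian product of $L^2(0,M)$. The constant implied by $\lesssim$ is always absolute.

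Section 2 introduces the working norms and proves the nonlinear estimate. Section 3 solves \eqref{lin} and proves Theorem \ref{thm:lin}. Section 4 proves Theorem \ref{thm:main}, and the appendix proves Theorem \ref{thm:counter}.

\section{Functional spaces and nonlinear estimates}

For $\mu>0$ and $w\in H^2(0,M)$, set
\[
N_\mu(w)=\mu\norm{yw}_2+\norm{w''}_2.
\]

\begin{lem}\label{lem:interp}
If $\mu\ge\tau_0$, then
\[
\mu^{\frac23}\norm{w}_2+\mu^{\frac13}\norm{w'}_2+\mu^{\frac12}\norm{y^{\frac12}w'}_2
+\mu^{\frac12}\norm{w}_\infty+\mu^{\frac56}\norm{w}_1\lesssim N_\mu(w).
\]
\end{lem}

\begin{proof}
All terms scale alike under $y\mapsto\mu^{\frac13}y$, and the new interval has length $\mu^{\frac13}M\ge1$. So we may take $\mu=1$. On $(0,1)$, $w$ differs from an affine function $q$ by at most $\norm{w''}_2$, and $\norm{q}_{L^2(0,1)}\lesssim\norm{yq}_{L^2(0,1)}$. Hence $\norm{(1+y)w}_2\lesssim N_1(w)$. This bounds $\norm{w}_2$ and, by Cauchy--Schwarz, $\norm{w}_1$.

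Divide the interval into pieces $J$ of length between $1$ and $2$. On each piece $1+y$ varies by a factor of at most $3$. The usual interpolation inequality on $J$ therefore gives
\[
\int_J(1+y)|w'|^2\,dy\lesssim\norm{(1+y)w}_{L^2(J)}\big(\norm{w}_{L^2(J)}+\norm{w''}_{L^2(J)}\big).
\]
Summing over $J$ yields $\norm{(1+y)^{\frac12}w'}_2\lesssim N_1(w)$. Finally, $\norm{w}_\infty\lesssim\norm{w}_2+\norm{w'}_2$.
\end{proof}

For $\tau\in[\tau_0,1]$ and real $\omega\in L^2_xH^2_y$, define
\[
\norm{\omega}_{Z_\tau}=\big\|\jb\xi^sN_{\tau+|\xi|}(\hat\omega(\xi,\cdot))\big\|_{L^2_\xi},\qquad
\norm{\omega}_{E_\tau}=\norm{\omega}_{Z_\tau}+\norm{\p_xI_M[\omega]}_{H^s}.
\]
These norms increase with $\tau$. By Lemma \ref{lem:interp} they control the norm of $L^2_xH^2_y$, so they define Banach spaces $Z_\tau$ and $E_\tau$. Only $\tau=\tau_0$ and $\tau=1$ will be used. We have
\begin{equation}\label{compare}
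\norm{\omega}_{Z_{\tau_0}}\lesssim\norm{\omega}_{X_0\cap X_\alpha}\lesssim\tau^{-\frac23}\norm{\omega}_{Z_\tau}.
\end{equation}
The first inequality follows from the definitions, since $\tau_0\norm{y\hat\omega}_2\le\norm{\hat\omega}_2$ and $\jb\xi^s\lesssim1+|\xi|^{s+\frac23}$. For the second, apply Lemma \ref{lem:interp} with $\mu=\tau+|\xi|$. It bounds the $Y$ norms directly. For the two low-order terms, use
\[
\norm{\hat\omega}_2+\norm{(|\xi|^{\frac13}y)^{\frac16}\hat\omega}_2
\le2\norm{\hat\omega}_2+\mu^{\frac13}\norm{y\hat\omega}_2\lesssim\mu^{-\frac23}N_\mu(\hat\omega).
\]

Put $D_\tau=\tau+|\p_x|$ and $\ell_\tau=(\log\frac2\tau)^{\frac12}$. The next lemma is the standard product law $H^s\cdot H^{s+\frac12}\subset H^s$, with the dependence on $\tau$ recorded.

\begin{lem}\label{lem:prod}
If $s\ge\frac13$, then $\norm{fg}_{H^s}\lesssim\ell_\tau\norm{f}_{H^s}\norm{D_\tau^{\frac12}g}_{H^s}$.
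\end{lem}

\begin{proof}
By Cauchy--Schwarz in the convolution $\hat f*\hat g$, it suffices to show that, for all $\xi$,
\[
\int_\R\frac{\jb\xi^{2s}\,d\eta}{\jb{\xi-\eta}^{2s}\jb\eta^{2s}(\tau+|\eta|)}\lesssim\ell_\tau^2.
\]
The region $|\xi-\eta|\ge|\xi|/2$ contributes $\lesssim\int_\R\jb\eta^{-2s}(\tau+|\eta|)^{-1}d\eta\lesssim\ell_\tau^2$. The rest is an interval of length $|\xi|$. On it $|\eta|>|\xi|/2$, so the integrand is $\lesssim|\xi|^{-1}$.
\end{proof}

Let $u,v$ be determined by $\omega$ as in \eqref{TD}, and set $B(\omega,\phi)=-u\p_x\phi-v\p_y\phi$. Since $I_y[u]=yI_M[\omega]-\int_0^M\min(y,z)\,\omega\,dz$, we have
\begin{equation}\label{v}
v=V-y\p_xI_M[\omega],\qquad V(x,y)=\int_0^M\min(y/z,1)\,z\p_x\omega(x,z)\,dz.
\end{equation}

\begin{prop}\label{prop:nonlin}
Let $s\ge\frac13$, $\omega,\phi\in Z_\tau$ and $g=g(x)\in H^s$. Then
\begin{equation}\label{pieces}
\begin{aligned}
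\norm{u\p_x\phi}_{\cH^s}+\norm{V\p_y\phi}_{\cH^s}&\lesssim\ell_\tau\norm{\omega}_{Z_\tau}\norm{\phi}_{Z_\tau},\\
\norm{g\,y\p_y\phi}_{\cH^s}&\lesssim\ell_\tau M^{\frac12}\norm{g}_{H^s}\norm{\phi}_{Z_\tau}.
\end{aligned}
\end{equation}
Consequently, for $\omega,\phi\in E_\tau$,
\begin{equation}\label{bilinear}
\norm{B(\omega,\phi)}_{\cH^s}\lesssim\ell_\tau M^{\frac12}\norm{\omega}_{E_\tau}\norm{\phi}_{E_\tau}.
\end{equation}
\end{prop}

\begin{proof}
We have $|\hat u(\xi,y)|\le y\norm{\hat\omega(\xi,\cdot)}_\infty$. Since $\int_0^\infty\min(y/z,1)^2dz=2y$, we also have $|\hat V(\xi,y)|\le(2y)^{\frac12}|\xi|\norm{z\hat\omega(\xi,z)}_2$. Lemma \ref{lem:interp} therefore gives
\begin{align*}
\sup_{0<y<M}\Big(\norm{D_\tau^{\frac12}y^{-1}u(\cdot,y)}_{H^s}+\norm{y^{-\frac12}V(\cdot,y)}_{H^s}\Big)&\lesssim\norm{\omega}_{Z_\tau},\\
\norm{y\p_x\phi}_{\cH^s}+\norm{D_\tau^{\frac12}y^{\frac12}\p_y\phi}_{\cH^s}&\lesssim\norm{\phi}_{Z_\tau}.
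\end{align*}
For each $y$, apply Lemma \ref{lem:prod} to the three products
\[
(y\p_x\phi)(y^{-1}u),\qquad(y^{-\frac12}V)(y^{\frac12}\p_y\phi),\qquad(y^{\frac12}g)(y^{\frac12}\p_y\phi).
\]
Taking the $L^2$ norm in $y$ proves \eqref{pieces}. Then \eqref{bilinear} follows from \eqref{v}, with $g=\p_xI_M[\omega]$.
\end{proof}

\section{The solvability of the linear system}

We first solve the equation at a fixed frequency with homogeneous boundary conditions. The two inequalities in \eqref{two} below also appear in \cite{IM}, following Bouchut \cite{Bouchut}. We combine them with the familiar expansion of the graph norm of an Airy-type operator; compare \cite[Appendix A]{AS}.

\begin{lem}\label{lem:ode}
For $\xi\in\R$ and $k\in L^2(0,M)$, the problem
\[
i\xi yf-f''=k,\qquad f'(0)=f(M)=0
\]
has a unique solution $f=R_\xi k\in H^2(0,M)$. The operator $R_\xi$ depends continuously on $\xi$, and
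\[
N_{\tau_0+|\xi|}(R_\xi k)\lesssim\norm{k}_2.
\]
\end{lem}

\begin{proof}
Let $f$ be a solution. Integration by parts gives
\begin{equation}\label{two}
\norm{f'}_2^2=\re(k,f)\le\norm{k}_2\norm{f}_2,\qquad
\norm{f}_2^2=-2\re(yf,f')\le2\norm{yf}_2\norm{f'}_2.
\end{equation}
Multiplying these, we get $\norm{f}_2\norm{f'}_2\le2\norm{k}_2\norm{yf}_2$. Now expand $\norm{k}_2^2$ and integrate the cross term by parts. As $(f',i\xi yf')$ is purely imaginary,
\[
\norm{f''}_2^2+\xi^2\norm{yf}_2^2=\norm{k}_2^2-2\re(f',i\xi f)\le\norm{k}_2^2+4|\xi|\norm{yf}_2\norm{k}_2.
\]
Hence $\norm{f''}_2+|\xi|\norm{yf}_2\lesssim\norm{k}_2$. By the boundary conditions,
\[
\norm{yf}_2\le M\norm{f}_2\le M^2\norm{f'}_2\le M^3\norm{f''}_2,
\]
and the estimate follows.

In particular, $i\xi y-\p_y^2$ is injective from $\{f\in H^2(0,M):f'(0)=f(M)=0\}$ to $L^2(0,M)$. It is a compact perturbation of the isomorphism $-\p_y^2$, so it is invertible. It is norm continuous in $\xi$, and so is its inverse.
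\end{proof}

For $\xi\ne0$, the profile \eqref{defb} satisfies
\begin{equation}\label{beq}
\p_y^2b=i\xi yb,\qquad\p_yb(\xi,0)=i\xi|\xi|.
\end{equation}
Define $m(\xi)=1-\int_0^Mb(\xi,y)\,dy$.

\begin{lem}\label{lem:symbol}
For $\xi\neq0$,
\[
N_{1+|\xi|}(b(\xi,\cdot))\lesssim|\xi|^{\frac56}\jb\xi^{\frac43},\qquad|m(\xi)|\gtrsim\jb\xi^{\frac43}.
\]
\end{lem}

\begin{proof}
We use $\Ai'(0)<0$ and the classical formula \cite[\S9.6(i), \S10.32(i)]{NIST}
\begin{equation}\label{airy}
\Ai(z)=\frac{\sqrt z}{\pi\sqrt3}\int_0^\infty e^{-\zeta\cosh t}\cosh\frac t3\,dt,\qquad
\zeta=\frac23z^{\frac32},\quad|\arg z|<\frac\pi3.
\end{equation}
It shows that $\Ai$ decays exponentially on the rays $\arg z=\pm\frac\pi6$. By scaling, $\norm{yb}_2\lesssim|\xi|^{\frac53-\frac12}=|\xi|^{\frac76}$. By \eqref{beq}, $N_{1+|\xi|}(b)=(1+2|\xi|)\norm{yb}_2$, and the first bound follows.

Since $d\zeta=\sqrt z\,dz$, integrating \eqref{airy} along a ray gives
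\[
\re\int_0^z\Ai=\frac1{\pi\sqrt3}\int_0^\infty\re\big(1-e^{-\zeta\cosh t}\big)\frac{\cosh(t/3)}{\cosh t}\,dt
\gtrsim1-e^{-\re\zeta}.
\]
Take $z=\lambda M$, for which $\re\zeta=\frac{\sqrt2}3|\xi|^{\frac12}M^{\frac32}$. Then $\re\int_0^{\lambda M}\Ai$ is positive for all $\xi\neq0$, and is $\gtrsim1$ for $|\xi|\ge1$. As $m=1+\frac{\lambda|\xi|}{|\Ai'(0)|}\int_0^{\lambda M}\Ai$, we conclude that
\[
|m(\xi)|\ge\re\big(e^{-\frac{i\pi}6\sgn\xi}m(\xi)\big)
=\frac{\sqrt3}2+\frac{|\xi|^{\frac43}}{|\Ai'(0)|}\re\int_0^{\lambda M}\Ai\gtrsim\jb\xi^{\frac43}.\qedhere
\]
\end{proof}

The following proposition contains Theorem \ref{thm:lin}.

\begin{prop}\label{prop:lin}
For $h\in\cH^s$ and $F\in H^{s+\frac56}$, the system \eqref{lin} has exactly one solution in $\cX_{\alpha,M}$. Write it as $(\omega_0,A_0)+(Sh,A_h)$, where the two summands correspond to the data $(0,F)$ and $(h,0)$. Then
\begin{align}
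\norm{(\omega_0,A_0)}_{\cX_{\alpha,M}}&\lesssim\norm{F}_{H^{s+\frac56}},&
\norm{\omega_0}_{E_1}&\lesssim\norm{F}_{H^{s+1}},\label{estF}\\
\norm{(Sh,A_h)}_{\cX_{\alpha,M}}&\lesssim M^2\norm{h}_{\cH^s},&
\norm{Sh}_{E_{\tau_0}}&\lesssim\norm{h}_{\cH^s}.\label{esth}
\end{align}
\end{prop}

\begin{proof}
By \eqref{beq}, the first two equations of \eqref{lin} and the condition \eqref{top} say exactly that $\hat\omega-\hat Ab=R_\xi\hat h$ for almost every $\xi$. The third equation then determines $\hat A$:
\begin{equation}\label{formula}
\hat\omega=R_\xi\hat h+\hat Ab,\qquad\hat A=\frac1m\Big(\int_0^MR_\xi\hat h\,dy-\hat F\Big).
\end{equation}
This proves uniqueness. For existence, define $(\omega,A)$ by \eqref{formula}. This pair is real for real data, since replacing $\xi$ by $-\xi$ conjugates the formulas. It remains to estimate it.

Lemmas \ref{lem:interp}, \ref{lem:ode} and \ref{lem:symbol} give
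\begin{equation}\label{Ahat}
\jb\xi^{\frac43}|\hat A|\lesssim(\tau_0+|\xi|)^{-\frac56}\norm{\hat h}_2+|\hat F|.
\end{equation}
Moreover, $N_{1+|\xi|}(\hat Ab)+|\xi\hat A|\lesssim|\xi|^{\frac56}\jb\xi^{\frac43}|\hat A|$. Hence
\[
N_{\tau_0+|\xi|}(R_\xi\hat h)+N_{1+|\xi|}(\hat Ab)+|\xi\hat A|+|\xi|^{\frac56}\jb\xi^{\frac43}|\hat A|
\lesssim\norm{\hat h}_2+|\xi|^{\frac56}|\hat F|.
\]
Multiply by $\jb\xi^s$ and take the $L^2_\xi$ norm, first with $h=0$ and then with $F=0$:
\begin{align*}
\norm{\omega_0}_{Z_1}+\norm{\p_xA_0}_{H^s}+\norm{|\p_x|^{\frac56}A_0}_{H^{s+\frac43}}&\lesssim\norm{F}_{H^{s+\frac56}},\\
\norm{Sh}_{Z_{\tau_0}}+\norm{\p_xA_h}_{H^s}+\norm{|\p_x|^{\frac56}A_h}_{H^{s+\frac43}}&\lesssim\norm{h}_{\cH^s}.
\end{align*}
Since $I_M[\omega_0]=A_0+F$ and $I_M[Sh]=A_h$, the bounds in $E_1$ and $E_{\tau_0}$ follow. Next, \eqref{Ahat} and $\int_\R(\tau_0+|\xi|)^{-\frac53}d\xi=3M^2$ give
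\[
\norm{A}_{L^\infty}\lesssim\norm{\hat A}_{L^1}\lesssim M\norm{h}_{L^2}+\norm{F}_{L^2}.
\]
The bounds in $\cX_{\alpha,M}$ now follow from \eqref{compare}, with $\tau=1$ for $\omega_0$ and $\tau=\tau_0$ for $Sh$.
\end{proof}

\section{Existence and uniqueness of the classical solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $E=E_{\tau_0}$ and $K=(M\log2M)^{\frac12}$. By \eqref{bilinear} and \eqref{esth}, there is an absolute constant $C_0$ such that
\[
\norm{B(\omega,\phi)}_{\cH^s}\le C_0K\norm{\omega}_E\norm{\phi}_E,\qquad\norm{Sh}_E\le C_0\norm{h}_{\cH^s}.
\]
Let $\mathcal B$ be the closed ball of $E$ with center $0$ and radius $r=(4C_0^2K)^{-1}$. By bilinearity,
\begin{equation}\label{lip}
\norm{B(\omega,\omega)-B(\phi,\phi)}_{\cH^s}\le\frac1{2C_0}\norm{\omega-\phi}_E\qquad\text{for }\omega,\phi\in\mathcal B.
\end{equation}

\textbf{Step 1.} Existence.\smallskip

By \eqref{lip}, the map $T(\omega)=\omega_0+SB(\omega,\omega)$ is $\frac12$-Lipschitz on $\mathcal B$. If $\delta$ is small, \eqref{estF} gives $\norm{T(0)}_E\le\norm{\omega_0}_{E_1}\le r/2$. So $T$ maps $\mathcal B$ into itself and has a unique fixed point $\omega\in\mathcal B$. Set $h=B(\omega,\omega)$ and $(\bar\omega,\bar A)=(Sh,A_h)$. By Proposition \ref{prop:lin}, the pair $(\omega,A)=(\omega_0+\bar\omega,A_0+\bar A)$ lies in $\cX_{\alpha,M}$ and solves \eqref{TD}.\smallskip

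\textbf{Step 2.} The estimate of the remainder.\smallskip

Since $\omega-\omega_0=Sh$, \eqref{lip} gives $\norm{h-B(\omega_0,\omega_0)}_{\cH^s}\le\frac12\norm{h}_{\cH^s}$. Using \eqref{bilinear} with $\tau=1$ and then \eqref{estF}, we obtain
\[
\norm{h}_{\cH^s}\le2\norm{B(\omega_0,\omega_0)}_{\cH^s}\lesssim M^{\frac12}\norm{F}_{H^{s+1}}^2.
\]
Now \eqref{remainder} follows from \eqref{esth}.\smallskip

\textbf{Step 3.} Uniqueness.\smallskip

Let $(\tilde\omega,\tilde A)\in\cX_{\alpha,M}$ be a solution of norm at most $2\delta/K$. By \eqref{compare} and $|\xi|\le|\xi|^{\frac56}\jb\xi^{\frac43}$,
\[
\norm{\tilde\omega}_E=\norm{\tilde\omega}_{Z_{\tau_0}}+\norm{\p_x(\tilde A+F)}_{H^s}
\lesssim\norm{(\tilde\omega,\tilde A)}_{\cX_{\alpha,M}}+\norm{F}_{H^{s+1}}\le3\delta/K.
\]
Thus $\tilde\omega\in\mathcal B$ if $\delta$ is small. The pair $(\tilde\omega,\tilde A)$ solves \eqref{lin} with right-hand side $B(\tilde\omega,\tilde\omega)\in\cH^s$, so $\tilde\omega=T(\tilde\omega)$ by the uniqueness in Proposition \ref{prop:lin}. Hence $\tilde\omega=\omega$ and $\tilde A=I_M[\omega]-F=A$.
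\end{proof}

\begin{rem}
The lower bound on $\alpha$ was used only to make the constant in Lemma \ref{lem:prod} absolute. The same proof covers $\alpha\in(0,\frac23]$, with $\delta$ and $C$ depending on $\alpha$.
\end{rem}

\appendix

\section{The regularity required of the roughness}

The velocity $v$ contains the term $-yF'$. We show that nothing else in the equation can cancel its singularities.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Here $s\in(1,\frac76]$.\smallskip

\textbf{Step 1.} A necessary condition.\smallskip

Let $F\in H^2$ be nonzero, and let $(\omega,A)\in\cX_{\alpha,M}$ solve \eqref{TD}. We claim that there is a nonempty open interval $J$ such that $\theta F\in H^{s+1}$ for all $\theta\in C_c^\infty(J)$.

By \eqref{v}, the equation can be written as
\[
F'\,y\p_y\omega=y\p_x\omega-\p_y^2\omega+u\p_x\omega+V\p_y\omega-A'\,y\p_y\omega.
\]
We have $\omega\in Z_{\tau_0}$ by \eqref{compare}, and $A'\in H^s$. So \eqref{pieces} shows that $F'\,y\p_y\omega\in\cH^s$.

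The function $\p_y\omega$ does not vanish identically. Otherwise the condition at $y=0$ would give $A=0$, since $A\in L^2$. Then \eqref{top} would give $\omega=0$, and hence $F=0$. We can therefore choose $\chi\in C_c^\infty(0,M)$ such that
\[
g(x)=\int_0^M\chi\,y\p_y\omega\,dy=-\int_0^M(y\chi)'\,\omega\,dy
\]
is not identically zero. The first expression shows that $gF'\in H^s$. The second shows that $g\in H^{s+1}\subset H^2$, because $y\omega\in\cH^{s+1}$ and $\chi$ vanishes near $0$.

Let $J$ be an open interval on which the continuous function $g$ has no zero. For $\theta\in C_c^\infty(J)$ we have $\theta/g\in H^2\subset H^{s+\frac12}$. Lemma \ref{lem:prod} gives $\theta F'=(gF')(\theta/g)\in H^s$. Since also $\theta'F\in H^2\subset H^s$, the claim follows.\smallskip

\textbf{Step 2.} A roughness that violates it.\smallskip

Take the Weierstrass-type function
\[
F_*(x)=e^{-x^2}\sum_{n\ge1}n^{-2}4^{-n}\cos(2^nx).
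\]
The series and its first two derivatives converge uniformly, so $F_*\in H^2$. Let $\theta\in C_c^\infty(\R)$ be nonnegative and nonzero, and put $\psi=\theta e^{-x^2}$. Then $\hat\psi$ decays rapidly and $\hat\psi(0)\ne0$. All frequencies $\pm2^j$ other than $2^n$ lie at distance at least $2^{n-1}$ from $2^n$. Hence
\[
\widehat{\theta F_*}(\xi)=\tfrac12n^{-2}4^{-n}\hat\psi(\xi-2^n)+O_\theta(8^{-n})\qquad\text{for }|\xi-2^n|\le1.
\]
It follows that $\norm{\theta F_*}_{H^{s+1}}\ge c_\theta\,n^{-2}2^{n(s-1)}$ for some $c_\theta>0$ and all large $n$. As $s>1$, we get $\theta F_*\notin H^{s+1}$. By Step 1, there is no solution for $F=tF_*$ with $t\ne0$.
\end{proof}

\end{document}
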